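\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}

\title{Entropy Growth of Random Walks on Groups via Evolving Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the method of evolving sets from subsets of a graph to subspaces of a linear representation over any field, and use it to bound the entropy of random walks on groups from below. The entropy after $n$ steps is conjectured to be at least $c\sqrt n$ on every group of exponential growth, and the known bound is $cn^{1/3}$. We prove the $\sqrt n$ bound for every finitely generated group in which the normal closure of some finite set has an abelianization that is not finitely generated. We also show that Thomassen's isoperimetric criterion for transience, with dimension in place of cardinality, forces linear entropy growth for every nondegenerate step distribution. Lamplighter groups show that the bounds are sharp.
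\end{abstract}

\section{Introduction}
Let $\Gamma$ be a group with a finite symmetric generating set $S$, and let $\mu$ be a probability measure whose support generates $\Gamma$ as a semigroup. Let $X_n=g_1\cdots g_n$ be the random walk with independent steps of law $\mu$, and let
\[
E_n=-\sum_{x\in\Gamma}\prob(X_n=x)\log\prob(X_n=x)
\]
be its entropy. Morris and Santhakumar \cite{MS} used evolving sets to deduce transience from entropy growth. We use a linear version of evolving sets to go in the other direction and find conditions that force the entropy to grow. Our first result is the following.

\begin{theorem}\label{mainthm}
Suppose that $\mu$ is symmetric and finitely supported. Let $N$ be the normal closure of a finite subset of $\Gamma$. If some factor $N^{(j)}/N^{(j+1)}$, $j\geq0$, of the derived series of $N$ is not finitely generated, then there is a $c>0$ such that
\begin{equation}\label{sqrt}
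E_n\geq c\sqrt n\qquad\text{for all }n.
\end{equation}
\end{theorem}

It is a folklore conjecture that (\ref{sqrt}) holds on every group of exponential growth; see Gournay \cite{Go} for a recent discussion. The general bound is $cn^{1/3}$, which comes from Varopoulos's estimate for return probabilities \cite{Va}. Theorem \ref{mainthm} gives the conjectured bound with no assumption on the quotient $\Gamma/N$, on the way it acts, or on the growth of $\Gamma$. We do not prove the conjecture in full. For example, the theorem says nothing about just-infinite groups.

Our second result finds the rate of entropy growth from an isoperimetric inequality. Let $\Gamma$ act linearly on a vector space $M$ over any field. Call a finite-dimensional subspace $A\subset M$ \emph{switchable} if one of the following holds.
\begin{itemize}
\item[(a)] There are a normal subgroup $N$ and a homomorphism $\theta:N\to M$, with $\theta(xyx^{-1})=x\theta(y)$ for $x\in\Gamma$ and $y\in N$, such that $A$ is spanned by $\theta(\cW)$ for a finite set $\cW\subset N\setminus\{e\}$.
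\item[(b)] $A=(w-1)M$ for some $w\in\Gamma$. In this case we put $\cW=\{w\}$.
\end{itemize}
Case (a) covers abelian normal subgroups, and case (b) covers elements that act as finitely supported permutations or as transvections. Define
\begin{equation}\label{profile}
\begin{gathered}
\partial U=\max_{s\in S}\big(\dim U-\dim(U\cap sU)\big),\\
b(m)=\min\{\partial U: U\supset A,\ m\leq\dim U<\infty\},\qquad R(L)=\sum_{m=1}^L\frac1{b(m)^2}.
\end{gathered}
\end{equation}
If the translates of $A$ span an infinite-dimensional space, then no $U$ in (\ref{profile}) is invariant, so $b(m)\geq1$ and $R(L)\leq L$.

\begin{theorem}\label{isothm}
Suppose that $A$ is switchable and that its translates span an infinite-dimensional space. Then there is a $c>0$ such that for all integers $n,L\geq1$,
\[
E_n\geq c\,\min\Big\{L,\ \frac n{R(L)}\Big\}.
\]
In particular $E_n$ is always at least a constant times $\sqrt n$, and it is at least a constant times $n$ if
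\begin{equation}\label{thomassen}
\sum_{m=1}^\infty\frac1{b(m)^2}<\infty .
\end{equation}
\end{theorem}

Here $\mu$ need not be symmetric or finitely supported. Condition (\ref{thomassen}) is the linear analogue of Thomassen's criterion for transience of a graph \cite{Th} (see also \cite{LMS}), and it does not depend on $\mu$ or $S$. By the entropy criterion \cite{KV}, it implies that every nondegenerate measure of finite entropy on $\Gamma$ has a nontrivial Poisson boundary. The theorems also bound volume growth.

\begin{corollary}\label{growthcor}
If $\Gamma$ satisfies the hypothesis of Theorem \ref{mainthm} or of Theorem \ref{isothm}, then its ball of radius $r$ has at least $\exp(cr^{2/3})$ elements, for some $c>0$.
\end{corollary}

Counting products of conjugates, as in Milnor \cite{Mi}, gives only the exponent $1/2$ here.

Two special cases of Theorem \ref{isothm} are well understood. When $\Gamma$ permutes a basis of $M$, as in a wreath product, entropy is controlled by return probabilities on a Schreier graph. This goes back to Kaimanovich and Vershik \cite{KV}; see also \cite{Er,BE,AV}. For metabelian and linear groups, Erschler and Frisch \cite{EF} obtain linear entropy from the dimension of a commutative ring. A general module has no invariant basis and no commutative structure. The orbit of a vector can also be exponentially larger than the dimension of its span, so estimates for the range of the walk are of little use.

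What is new here is a lower bound for $\E\dim(A+X_1A+\cdots+X_nA)$ that holds in every representation (Lemma \ref{comparison} and Theorem \ref{growth}). The passage from this dimension to entropy (Lemma \ref{records}) is the familiar conditioning argument of the papers just cited. Isoperimetric inequalities for subspaces were studied by Bartholdi \cite{Ba} and Gromov \cite{Gr}. Section \ref{Example} gives examples and shows that the bounds are sharp.

\section{Entropy and the Span of the First $n$ Steps}
\subsection{Background and notation}
We write $e$ for the identity and $H$ for Shannon entropy. Multiplying by an independent random element cannot decrease entropy, so $E_n$ is nondecreasing.

We treat two settings together. In each, $\Gamma$ acts by automorphisms on an abelian group $M$. We have an invariant family $\cL$ of subgroups that is closed under sums and intersections, a member $A\in\cL$, and a \emph{rank} $\rho:\cL\to\mathbf R$.
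\begin{itemize}
\item \emph{The linear setting.} Here $M$ is a representation of $\Gamma$, $\cL$ consists of the finite-dimensional subspaces, $\rho=\dim$, and $A\neq0$.
\item \emph{The index setting.} Here $\cL$ consists of the finitely generated subgroups $U$ for which $M/U$ is a torsion group, the measure $\mu$ is symmetric and finitely supported, and
\[
\rho(U)=1+\log_2[U:U\cap A]-\log_2[A:U\cap A].
\]
\end{itemize}
The index setting is needed only for one case of Theorem \ref{mainthm}. In both settings $\rho$ is increasing, $\rho(A)\geq1$, and for $U,V\in\cL$ and $g$ of law $\mu$,
\begin{align}
\rho(U+V)+\rho(U\cap V)&=\rho(U)+\rho(V),\label{modular}\\
\E\,\rho(gU)&=\rho(U).\label{centered}
\end{align}
This is clear in the linear setting. In the index setting we have $\rho(U)-\rho(V)=\log_2[U:V]<\infty$ whenever $V\subset U$, so (\ref{modular}) follows from $(U+V)/V\cong U/(U\cap V)$. Automorphisms preserve indices, so $\rho(xU)-\rho(U)$ does not depend on $U$ and is a homomorphism in $x$. It has mean zero because $\mu$ is symmetric, which gives (\ref{centered}).

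In both settings the ranks appearing below are bounded random variables at each fixed time. We put
\[
\partial U=\max_{s\in S}\big(\rho(U)-\rho(U\cap sU)\big),\qquad W_n=A+X_1A+\cdots+X_nA .
\]
In the index setting, we call $A$ switchable if (a) holds with ``generated'' in place of ``spanned''.

\subsection{New conjugates produce entropy}
Fix a finite nonempty set $\cW\subset\Gamma\setminus\{e\}$. Let $K_k$ be the subgroup generated by the sets $X_j\cW X_j^{-1}$ for $0\leq j\leq k$, and let $J_n$ be the number of $k\in\{1,\dots,n\}$ with $K_k\neq K_{k-1}$.

\begin{lemma}\label{records}
If $\mu(x)\geq\eta$ for all $x\in\cW\cup\{e\}$, then
\[
E_{n+1}\geq\frac{2\eta\log2}{|\cW|}\,\E J_n .
\]
\end{lemma}
\begin{proof}
Let $\delta=\eta/|\cW|$. Then $\mu\geq\delta\sum_{w\in\cW}(\ind_e+\ind_w)$, so we may generate the steps as follows. For each $w\in\cW$, step $i$ has \emph{type $w$} with probability $2\delta$. In that case $g_i=w^{\epsilon_i}$, where $\epsilon_i\in\{0,1\}$ is an independent fair bit. Otherwise the step is \emph{ordinary} and is drawn from the remaining mass of $\mu$.

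Let $\cF$ be generated by the types of the first $n+1$ steps and the values of the ordinary ones. Let $Z_k$ be the product, in order, of the ordinary steps among the first $k$, and let $Y_k=X_kZ_k^{-1}$. Then $Y_0=e$ and
\begin{equation}\label{Yrec}
Y_{k+1}=\begin{cases}Y_k&\text{if step $k+1$ is ordinary,}\\ Y_k\,(Z_kwZ_k^{-1})^{\epsilon_{k+1}}&\text{if it has type $w$.}\end{cases}
\end{equation}
Let $K_k'$ be generated by the sets $Z_j\cW Z_j^{-1}$ for $0\leq j\leq k$. By (\ref{Yrec}) we have $Y_k\in K'_{k-1}$ for $k\geq1$. Since $X_k=Y_kZ_k$, induction gives $K_k'=K_k$. In particular $K_k$ is determined by the types and ordinary values of the first $k$ steps.

Call $k\geq1$ \emph{good} if step $k+1$ has a type $w$ with $Z_kwZ_k^{-1}\notin K_{k-1}$. If $K_k\neq K_{k-1}$ then such a $w$ exists, so
\[
\prob(k\text{ is good})\geq2\delta\,\prob(K_k\neq K_{k-1}).
\]
Now condition on $\cF$, so that only the bits are random. By (\ref{Yrec}), the conditional entropy of $Y_k$ is nondecreasing in $k$. If $k$ is good, then $\epsilon_{k+1}=0$ exactly when $Y_{k+1}\in K_{k-1}$. In that case $Y_{k+1}$ determines the pair $(Y_k,\epsilon_{k+1})$, and the conditional entropy increases by $\log2$. Hence
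\[
E_{n+1}\geq H(X_{n+1}\mid\cF)=H(Y_{n+1}\mid\cF)\geq2\delta\log2\cdot\E J_n. \qedhere
\]
\end{proof}

\begin{corollary}\label{entrank}
Suppose that $A$ is switchable and that $\mu$ is positive on $\cW\cup\{e\}$. Then there is a $c>0$ such that $E_{n+1}\geq c\,\big(\E\rho(W_n)-\rho(A)\big)$ for all $n$.
\end{corollary}
\begin{proof}
The subgroup $K_k$ determines $W_k$. In case (a), $W_k$ is spanned (or generated) by $\theta(K_k)$. In case (b) we have $W_k=\sum_{y\in K_k}(y-1)M$, because $(xwx^{-1}-1)M=xA$ and
\[
yz-1=(y-1)z+(z-1),\qquad y^{-1}-1=-(y-1)y^{-1}.
\]
So $W_k=W_{k-1}$ whenever $K_k=K_{k-1}$. For every $k\geq 1$, (\ref{modular}) gives
\[
\rho(W_k)-\rho(W_{k-1})=\rho(X_kA)-\rho(X_kA\cap W_{k-1})\leq\rho(g_kA)-\rho(g_kA\cap A)\leq C.
\]
Here $C=\dim A$ in the linear setting, and in the index setting $C$ exists because $\mu$ is finitely supported. Thus $\rho(W_n)\leq\rho(A)+CJ_n$, and Lemma \ref{records} applies.
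\end{proof}

\section{The Evolving Subspace Process}

\textbf{Definition (Evolving Subspaces).}
Set $U_0=A$. Given $U_n$, draw $h$ and $h'$ independently from $\mu$, toss a fair coin, and let
\[
\Ut_n=\begin{cases}hU_n+h'U_n&\text{on heads,}\\ hU_n\cap h'U_n&\text{on tails.}\end{cases}
\]
Then set $U_{n+1}=A+\Ut_n$.

\medskip
The evolving sets of Morris and Peres \cite{MP}, which are related to the duals of Diaconis and Fill \cite{DF}, pass to a random level set of an averaged indicator function. The two level sets of the average of two indicators are a union and an intersection. We keep only these two operations, which make sense for subspaces. Adding $A$ at each step prevents the process from dying out.

\begin{lemma}\label{onestep}
For every $n$ we have $\E[\rho(\Ut_n)\mid U_n]=\rho(U_n)$. If $\mu(x)\geq\eta$ for all $x\in S\cup\{e\}$ and $\partial U_n>0$, then
\[
\prob\big(\rho(\Ut_n)\leq\rho(U_n)-\partial U_n\mid U_n\big)\geq\eta^2 .
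\]
\end{lemma}
\begin{proof}
By (\ref{modular}), averaging $\rho(\Ut_n)$ over the coin gives $\frac12\big(\rho(hU_n)+\rho(h'U_n)\big)$. The first claim now follows from (\ref{centered}). For the second, choose $s\in S$ attaining the maximum in $\partial U_n$, and note that $s\neq e$. With probability at least $\eta^2$ we have $\{h,h'\}=\{e,s\}$ and the coin shows tails. Then $\Ut_n=U_n\cap sU_n$.
\end{proof}

\section{Relating the Span and Evolving Subspaces}

Evolving sets reproduce transition probabilities exactly. For subspaces we obtain only an inequality, but it goes in the direction we need. Call $F:\cL\to\mathbf R$ \emph{admissible} if it is increasing and
\[
F(U+V)+F(U\cap V)\leq F(U)+F(V)\qquad\text{for all }U,V\in\cL .
\]
By (\ref{modular}), the rank $\rho$ is admissible.

\begin{lemma}\label{comparison}
For every $n\geq0$ we have $\E\rho(W_n)\geq\E\rho(U_n)$.
\end{lemma}
\begin{proof}
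With $h,h'$ independent of law $\mu$, define the operators
\begin{align*}
PF(U)&=\E\,F(A+hU),\\
QF(U)&=\tfrac12\,\E\Big[F(A+hU+h'U)+F\big(A+(hU\cap h'U)\big)\Big].
\end{align*}
Then $Q^n\rho(A)=\E\rho(U_n)$. Also
\[
W_n=A+g_1\big(A+g_2(\cdots(A+g_nA)\cdots)\big),
\]
and the steps are independent with a common law, so $P^n\rho(A)=\E\rho(W_n)$.

Let $F$ be admissible. For $U,V\in\cL$ we have $A+(U\cap V)\subset(A+U)\cap(A+V)$, and therefore
\begin{equation}\label{uncross}
F(A+U+V)+F\big(A+(U\cap V)\big)\leq F(A+U)+F(A+V).
\end{equation}
Applying (\ref{uncross}) to the pair $hU,hV$ and averaging shows that $PF$ is admissible. Applying it to the pair $hU,h'U$ and averaging shows that $QF\leq PF$.

It follows that $P^n\rho$ is admissible for every $n$. Since $Q$ preserves inequalities, $Q^n\rho\leq P^n\rho$ implies
\[
Q^{n+1}\rho\leq Q(P^n\rho)\leq P^{n+1}\rho .
\]
So $Q^n\rho\leq P^n\rho$ for all $n$ by induction. Evaluate at $A$.
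\end{proof}

\section{Growth of $\E\rho(U_n)$}

By Lemma \ref{onestep}, the rank of $U_n$ moves like a martingale whose jumps are bounded below by the boundary, and adding $A$ can only push it up. This yields the following bound.

\begin{theorem}\label{growth}
Suppose that $\mu(x)\geq\eta$ for all $x\in S\cup\{e\}$. Let $\beta:(0,\infty)\to[1,\infty)$ be a nondecreasing function such that
\begin{equation}\label{betacond}
\beta(\rho(U))\leq\min\{\rho(U),\partial U\}\qquad\text{for all $U\in\cL$ containing $A$.}
\end{equation}
Then for all $n\geq0$ and $L>0$,
\[
\E\rho(U_n)\geq\min\Big\{\frac L2,\ \frac{\eta^2n}{4I(L)}\Big\},\qquad\text{where }I(L)=\int_0^L\frac{dy}{\beta(y)^2}.
\]
\end{theorem}
\begin{proof}
For real $x$ define
\[
\psi(x)=\int_0^L\frac{(x-y)_+}{\beta(y)^2}\,dy .
\]
This function is convex, nondecreasing and continuously differentiable, and $0\leq\psi(x)\leq I(L)\,x$ for $x\geq0$. By convexity,
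\[
\Delta(m,z):=\psi(z)-\psi(m)-\psi'(m)(z-m)\geq0 .
\]
If $\beta(m)\leq m\leq L$ and $z\leq m-\beta(m)$, then since $\beta$ is nondecreasing,
\begin{equation}\label{gain}
\Delta(m,z)=\int_0^m\frac{(y-z)_+}{\beta(y)^2}\,dy\geq\frac1{\beta(m)^2}\int_{m-\beta(m)}^m\big(y-m+\beta(m)\big)\,dy=\frac12 .
\end{equation}

Write $m_k=\rho(U_k)$ and $\widetilde m_k=\rho(\Ut_k)$. Each $U_k$ contains $A$, so (\ref{betacond}) applies to it. Also $m_{k+1}\geq\widetilde m_k$. Lemma \ref{onestep} and (\ref{gain}) now give
\[
\E[\psi(m_{k+1})\mid U_k]\geq\psi(m_k)+\E[\Delta(m_k,\widetilde m_k)\mid U_k]\geq\psi(m_k)+\frac{\eta^2}2\,\ind(m_k\leq L).
\]
Summing over $k$, we obtain
\begin{equation}\label{summed}
I(L)\,\E m_n\geq\E\psi(m_n)\geq\frac{\eta^2}2\sum_{k=0}^{n-1}\prob(m_k\leq L).
\end{equation}
The variables $m_k$ are positive, and their means are nondecreasing by Lemma \ref{onestep}. If $\E m_n\leq L/2$, then by Markov's inequality every probability in (\ref{summed}) is at least $1/2$. In that case $\E m_n\geq\eta^2n/(4I(L))$.
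\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{isothm}]
Let $\Theta(n)=\sup_{L\geq1}\min\{L,n/R(L)\}$, with $L$ ranging over integers. Since $R(1)\leq R(L)\leq L$, we have
\[
\lfloor\sqrt n\rfloor\leq\Theta(n)<\infty,\qquad\text{and}\qquad\Theta(k)\geq\frac kn\,\Theta(n)\quad\text{for }1\leq k\leq n .
\]
Choose $q$ so that $\nu=(\frac12\ind_e+\frac12\mu)^{*q}$ is positive on $S\cup\cW\cup\{e\}$, and let $E_n'$ be the entropy of the walk with step law $\nu$. We work in the linear setting, with $\nu$ in place of $\mu$.

The function $\beta(x)=b(\lceil x\rceil)$ satisfies (\ref{betacond}), because $b(\dim U)\leq\partial U\leq\dim U$. For integer $L$ it has $I(L)=R(L)$. So Corollary \ref{entrank}, Lemma \ref{comparison} and Theorem \ref{growth} give positive constants $c_1,c_2$ with
\begin{equation}\label{nubound}
E'_{k+1}\geq c_1\Theta(k)-c_2\qquad\text{for all }k\geq1 .
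\end{equation}

The $\nu$-walk at time $k$ has the law of $X_B$, where $B$ is an independent Binomial$(qk,\frac12)$ variable. Hence $E_k'\leq E_{qk}+\log(qk+1)$. For $n\geq4q$, take $k=\lfloor n/q\rfloor-1\geq n/(2q)$ in (\ref{nubound}). This gives
\[
E_n\geq E'_{k+1}-\log(n+1)\geq\frac{c_1}{2q}\,\Theta(n)-c_2-\log(n+1).
\]
Since $\Theta(n)\geq\lfloor\sqrt n\rfloor$, we get $E_n\geq c\,\Theta(n)$ for all large $n$. The group $\Gamma$ is infinite, so $\mu$ is not a point mass and $E_n\geq E_1>0$. Decreasing $c$ therefore covers the remaining $n$.

Finally, if (\ref{thomassen}) holds then $R$ is bounded, and $\Theta(n)\geq n/\sup_LR(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We first reduce to the case $j=0$ by a standard argument. Suppose that $N/N'$ is finitely generated. We claim that $N'$ is the normal closure of a finite set. Choose a finite set $T\subset N$ that normally generates $N$ and whose image generates $N/N'$. For $s\in S$ and $t\in T$, write $sts^{-1}=u_{s,t}v_{s,t}$ with $u_{s,t}\in\langle T\rangle$ and $v_{s,t}\in N'$. Let $K\subset N'$ be the normal closure of the elements $v_{s,t}$ and the commutators of elements of $T$. In $\Gamma/K$ the image of $\langle T\rangle$ is abelian and normal, so it equals the image of $N$. Hence $K=N'$, which proves the claim.

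By repeating this step, we may assume that $M=N/N'$ is not finitely generated. The group $\Gamma$ acts on $M$ by conjugation. Let $\cW\subset N\setminus\{e\}$ be a finite set that normally generates $N$, and let $A$ be the subgroup of $M$ generated by its image. The translates of $A$ generate $M$.

If $M\otimes\Q$ is infinite-dimensional, apply Theorem \ref{isothm} to the span of $A$ in $M\otimes\Q$.

Otherwise, enlarge $\cW$ so that $M/A$ is a torsion group, and work in the index setting. Let $U\in\cL$ contain $A$. If $U\subset sU$ for every $s\in S$, then $U$ is invariant, since $S$ is symmetric. Then $U=M$, which is impossible because $U$ is finitely generated. So $[U:U\cap sU]\geq2$ for some $s\in S$, that is, $\partial U\geq1$. Also $\rho(U)\geq\rho(A)=1$. Thus (\ref{betacond}) holds with $\beta\equiv1$.

The measure $\nu$ from the previous proof is symmetric and finitely supported. So that proof applies unchanged with $R(L)=L$, and gives (\ref{sqrt}).
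\end{proof}

\begin{proof}[Proof of Corollary \ref{growthcor}]
Take $\mu$ uniform on $S$, so that (\ref{sqrt}) holds. Write $|x|$ for word length. The Varopoulos--Carne bound \cite{Ca} states that $\prob(X_n=x)\leq2\exp(-|x|^2/2n)$. It implies $\E|X_n|^2\leq2n(E_n+\log2)$.

Let $\ell$ be the logarithm of the size of the ball of radius $r$. By submultiplicativity, the ball of radius $t$ has at most $\exp((1+t/r)\ell)$ elements. Conditioning on $|X_n|$ gives
\[
E_n\leq\log(n+1)+\ell+\frac\ell r\,\E|X_n|\leq\log(n+1)+\ell+\frac{E_n+\log2}2+\frac{n\ell^2}{r^2}.
\]
Take $n=\lceil r^{4/3}\rceil$ and write $\ell=\epsilon r^{2/3}$. Then
\[
c\,r^{2/3}\leq E_n\leq(2\epsilon+4\epsilon^2)\,r^{2/3}+O(\log r).
\]
So $\epsilon$ is bounded away from zero as $r\to\infty$.
\end{proof}

\section{Sharpness of the Bounds}\label{Example}

The isoperimetric hypothesis can be checked on a few elements of $\Gamma$, whatever the rest of the group does. The next corollary is an example. Its case $D\geq3$ extends to arbitrary groups the dimension criterion that \cite{EF} gives for metabelian and linear groups.

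\begin{corollary}\label{laurent}
Let $M$ be a representation of $\Gamma$ over a field $\mathbf k$ with a nonzero switchable subspace. Suppose that $x_1,\dots,x_D\in\Gamma$ act on $M$ by commuting operators, and that $M$ is torsion-free over the ring $\mathbf k[x_1^{\pm1},\dots,x_D^{\pm1}]$ of Laurent polynomials in $D$ variables. Then there is a $c>0$ such that for all $n\geq2$,
\begin{equation}\label{three}
E_n\geq\begin{cases}c\sqrt n&\text{if }D=1,\\ cn/\log n&\text{if }D=2,\\ cn&\text{if }D\geq3.\end{cases}
\end{equation}
\end{corollary}
\begin{proof}
We may assume that $S$ contains the $x_i$. Let $U\neq0$ be a finite-dimensional subspace. The module that $U$ generates over the Laurent ring is finitely generated and torsion-free, so it embeds in a free module of some finite rank $p$. Identify the monomials of this free module with $\Z^D\times\{1,\dots,p\}$, and order them lexicographically.

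Let $\Lambda$ be the set of leading monomials of nonzero elements of $U$, so that $|\Lambda|=\dim U$. The leading monomials of $U\cap x_iU$ lie in $\Lambda\cap x_i\Lambda$. Hence
\[
\dim U-\dim(U\cap x_iU)\geq|\Lambda\setminus x_i\Lambda|\geq\lambda_i,
\]
where $\lambda_i$ is the number of lines in direction $i$ that meet $\Lambda$.

The Loomis--Whitney inequality \cite{LW} says that the sizes of the $D$ coordinate-hyperplane projections of a finite nonempty set $B\subset\Z^D$ have product at least $|B|^{D-1}$. Their sum is therefore at least $D|B|^{1-1/D}$. Adding over the $p$ copies of $\Z^D$ gives $\sum_i\lambda_i\geq D|\Lambda|^{1-1/D}$.

Thus no nonzero finite-dimensional subspace is invariant, and $b(m)\geq m^{1-1/D}$. So $R(L)\leq L$ for $D=1$, $R(L)\leq1+\log L$ for $D=2$, and $R$ is bounded for $D\geq3$. Now apply Theorem \ref{isothm}.
\end{proof}

Consider the lamplighter group $(\Z/2\Z)\wr\Z^D$. Take $N=M$ to be the group of lamp configurations and $A$ to be the span of one lamp. Then $M$ is a free module over the Laurent ring in $D$ variables over the field with two elements. For the standard walks on these groups, the entropy has order $\sqrt n$ when $D=1$, order $n/\log n$ when $D=2$, and order $n$ when $D\geq3$ \cite{KV,Er}.

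So each bound in (\ref{three}) is attained. The case $D=1$ shows that Theorem \ref{mainthm} is sharp. In the case $D=2$, the partial sums of the series in (\ref{thomassen}) grow at most logarithmically, and yet the entropy is sublinear.

\end{document}
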